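\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Dd}{\mathbb D}\newcommand{\Pp}{\mathbb P}\newcommand{\Ee}{\mathbb E}
\newcommand{\1}{\mathbf 1}\newcommand{\PP}{\mathcal P}\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}\newcommand{\EE}{\mathcal E}\newcommand{\LL}{\mathcal L}
\newcommand{\hq}{\hat q}\newcommand{\epsi}{\varepsilon}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\Res}{\operatorname{Res}}\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]

\title[Optimal rates for random resonances]{Optimal convergence and escape rates for the resonances of random oscillatory potentials}
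\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_N$ be a compactly supported potential on $\R^d$, $d$ odd, that varies randomly at scale $1/N$ around its mean $q_0$. Drouot proved that the resonances of $V_N$ converge to those of $q_0$. We find the optimal relation between distance and probability in this theorem. We also obtain the limit law near a resonance of any multiplicity, and Gaussian fluctuations of simple resonances in every odd dimension. When $q_0=0$, we determine the exact speed at which resonances escape. The smallest width is almost surely asymptotic to $\frac{3}{4\sqrt d}\ln N$, except when $d=1$ and the single-site potential has nonzero integral, where it is asymptotic to $\frac14\ln N$.
\end{abstract}
\maketitle

\section{Introduction}

A wave with a long wavelength sees a finely disordered material almost as if it were homogeneous. One way to measure the error is to compare the scattering resonances of the two media, since resonances give the frequencies and decay rates of scattered waves. Drouot \cite{Dr1} began this study for the potentials
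\begin{equation}\label{eq:V}
V_N=q_0+W_N,\qquad W_N=\sum_{j\in\Z^d\cap[-N,N]^d}u_jq_j,\qquad q_j(x)=q(Nx-j).
\end{equation}
Here $d$ is odd, $q_0,q\in C_0^\infty(\R^d,\C)$ and $q\not\equiv0$. The $u_j$ are bounded i.i.d. real random variables with mean $0$ and variance $1$. The disorder fills the cube $Q=[-1,1]^d$.

The set $\Res(V)$ of resonances of $V$ consists of the poles of the meromorphic continuation of $R_V(\lambda)=(-\Delta+V-\lambda^2)^{-1}$ from $\Im\lambda\gg1$ to $\C$. Let $\rho$ be a cutoff equal to $1$ on the support of $V$. The multiplicity of a resonance is its order as a zero of the regularized determinant $\det_{d+1}(I+VR_0(\lambda)\rho)$, or of $\lambda\det(I+VR_0(\lambda)\rho)$ if $d=1$. For $\lambda\neq0$ this is the rank of the residue of $R_V$. We refer to \cite[Chapters 2, 3 and Appendix C]{DZ} for this background.

\subsection{Results}
Let $m$ be the order of vanishing at $0$ of $\hq(\xi)=\int e^{-ix\xi}q(x)dx$, and set
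\[
\PP=\sum_{|\alpha|=m}\frac1{\alpha!}\Big(\int y^\alpha q(y)\,dy\Big)\partial^\alpha .
\]
For $\lambda_0\in\Res(q_0)$, let $m_{\lambda_0}$ be the multiplicity and $p_{\lambda_0}\le m_{\lambda_0}$ the order of the pole of $R_{q_0}$. The leading Laurent coefficient has finite rank and a symmetric kernel. We can therefore write this kernel as $f(x)^Tf(y)$, where the entries of the column vector $f$ are linearly independent solutions of $(-\Delta+q_0-\lambda_0^2)f=0$. We call $\lambda_0$ \emph{nondegenerate} if the matrix $\int_Qv\,\PP(ff^T)dx$ has a nonzero eigenvalue for some smooth real function $v$. When $m_{\lambda_0}=1$, $f$ is scalar and this means that $\PP(f^2)\not\equiv0$ on $Q$. When $m=0$, every resonance is nondegenerate (see \S\ref{sec:loc}).

\begin{theorem}\label{thm:1}
Suppose that $q_0$ has no resonance on $\partial\Dd(0,R)$. There are $C,c,t_0>0$ with the following properties.

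\emph{(i)} Let $CN^{-2}\le t\le t_0$. With probability at least $1-C\exp(-cN^{d+2m}t^2)$,
\begin{equation}\label{eq:loc}
\Res(V_N)\cap\Dd(0,R)\subset\bigcup_{\lambda\in\Res(q_0)\cap\Dd(0,R)}\Dd\big(\lambda,t^{1/p_\lambda}\big),
\end{equation}
and the disk centered at $\lambda$ contains exactly $m_\lambda$ resonances of $V_N$. If also $t\ge CN^{-m}$, this holds with probability one.

\emph{(ii)} Suppose that $m\le1$ and that $q_0$ has a nondegenerate resonance in $\Dd(0,R)$. For $N$ large and $N^{-2}\le t\le cN^{-m}$, the inclusion \eqref{eq:loc} fails with probability at least $c\exp(-CN^{d+2m}t^2)$.
\end{theorem}

Theorem 1 of \cite{Dr1} gives the radius $N^{-\gamma/(2m_\lambda)}$ with failure probability $Ce^{-cN^\gamma}$, where $\gamma=\min(7/4,d/2+m)$. It follows from (i) with $t=N^{-\gamma/2}$. To see the gain, take $d=7$, $m=0$ and a simple resonance. The radius $N^{-7/8}$ with failure probability $Ce^{-cN^{7/4}}$ becomes the radius $CN^{-2}$ with failure probability $Ce^{-cN^3}$. For $m\ge2$, the radius $(CN^{-2})^{1/p_\lambda}$ needs no exceptional event at all.

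Now let $q_0=0$. By Theorem \ref{thm:1}, with probability $1-O(e^{-cN^d})$ the unit disk contains no resonance if $d\ge3$, and exactly one if $d=1$. The smallest width of the other resonances is
\[
\Gamma_N=\inf\{-\Im\lambda:\ \lambda\in\Res(V_N),\ |\lambda|\ge1\}.
\]
Theorem 2 of \cite{Dr1} shows that $\Gamma_N\ge A\ln N$ with high probability, for some unspecified $A>0$. We find the best constant. Set
\[
\ell=\operatorname{diam}Q=2\sqrt d,\qquad \kappa=\min(3/2,\ d/2+m).
\]
Thus $\kappa=1/2$ if $d=1$ and $\int q\ne0$, and $\kappa=3/2$ in all other cases.

\begin{theorem}\label{thm:2}
If $q_0=0$, then $\Gamma_N/\ln N\to\kappa/\ell$ almost surely. More precisely:

\emph{(i)} If $A<\kappa/\ell$, then $\Pp(\Gamma_N<A\ln N)=O(e^{-N^c})$ for some $c>0$.

\emph{(ii)} If $A>\kappa/\ell$, then with probability $1-O(N^{-\infty})$ there is a resonance with $|\lambda|\ge1$ and $\Im\lambda\ge-A\ln N$. If $\kappa=3/2$, there is one that also satisfies $N/4\le\Re\lambda\le4N$.
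\end{theorem}

We return to a general $q_0$. Fix $\lambda_0\in\Res(q_0)$ and a small $r_0>0$, and write $\mu=m_{\lambda_0}$, $p=p_{\lambda_0}$. If $V_N$ has exactly $\mu$ resonances in $\Dd(\lambda_0,r_0)$, call them $\lambda_{N,1},\dots,\lambda_{N,\mu}$. Otherwise set $\lambda_{N,k}=\lambda_0$. Let $B$ be a standard real white noise on $Q$. When $d+2m>2$, put
\[
a_j=\frac1{(2\pi)^d}\int_{\R^d}e^{ij\xi}\,\frac{\hq(\xi)\hq(-\xi)}{|\xi|^2}\,d\xi,\qquad j\in\Z^d .
\]

\begin{theorem}\label{thm:3}
Let $\beta=\min(2,d/2+m)$. As $N\to\infty$, the coefficients of the following polynomials in $z$ converge:
\[
\prod_{k=1}^\mu\Big(z-N^{\beta/p}(\lambda_{N,k}-\lambda_0)\Big)\longrightarrow z^\mu\det(I+z^{-p}\MM).
\]
If $d/2+m<2$, the convergence is in law and $\MM=\int_Q\PP(ff^T)\,dB$. If $d/2+m>2$, it is almost sure and $\MM=-a_0\int_Qff^Tdx$.
\end{theorem}

For simple resonances these limits are due to Drouot \cite[Theorem 3]{Dr1}. In the second regime the limit is deterministic, and the next theorem gives the fluctuations. Order $\Z^d$ lexicographically. Let $B$ and $B^j$, $j\succeq0$, be jointly Gaussian real white noises on $Q$ whose covariance matrix is that of the variables $u_0$ and $u_0u_j$, $j\succeq0$.

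\begin{theorem}\label{thm:4}
If $\mu=1$, then $N^{d/2+\min(m,2)}(\lambda_{N,1}-\Ee\lambda_{N,1})$ converges in law to the (possibly degenerate) Gaussian variable
\[
-\1_{m\le2}\int_Q\PP(f^2)\,dB+\1_{m\ge2}\Big(a_0\int_Qf^2dB^0+2\sum_{j\succ0}a_j\int_Qf^2dB^j\Big).
\]
\end{theorem}

\subsection{Interpretation and comments}
Part (ii) of Theorem \ref{thm:1} shows that the exponent $N^{d+2m}t^2$ is optimal, up to constants, in the range where exceptional events occur. Theorem \ref{thm:3} shows that the power $1/p_\lambda$ is optimal whenever $\MM$ is not nilpotent. If moreover $d/2+m>2$, it shows that the threshold $N^{-2}$ is optimal. For example, $\MM$ is not nilpotent when $q,q_0$ are real and $\lambda_0^2$ is a negative eigenvalue.

The constant in Theorem \ref{thm:2} has a simple heuristic explanation. The disorder backscatters a wave of frequency $k$ with amplitude about $N^{-d/2}k^{(d-3)/2}|\hq(k/N)|$. The maximum over $k\ge1$ is of order $N^{-\kappa}$. At depth $\Im\lambda=-s$, a wave that crosses the diagonal of $Q$ is amplified by $e^{\ell s}$. Resonances appear when these two effects balance. For $\kappa=3/2$ the balance is reached at frequency $k\asymp N$, where homogenization no longer applies.

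We do not identify the constants $c,C$ in Theorem \ref{thm:1} or the next term in the expansion of $\Gamma_N$. The probability bounds in Theorem \ref{thm:2} are not claimed to be optimal.

\subsection{Relation to existing work}
The closest work is \cite{Dr1}. It builds on the perturbation theory of Golowich--Weinstein \cite{GW}, and our reduction in \S\ref{sec:red} is a matrix version of its characteristic equation. Deterministic oscillatory potentials were studied by Duch\^ene--Vuki\'cevi\'c--Weinstein \cite{DVW} and by Drouot \cite{Dr2}. The latter paper proves a logarithmic resonance-free region, and shows by a one-dimensional example that its order cannot be improved. Klopp \cite{K} and Sj\"ostrand \cite{Sj} treat random resonances in other regimes.

For Dirichlet eigenvalues, Bal \cite{Bal} proved Gaussian fluctuations in dimensions $d\le3$. Biskup--Fukushima--K\"onig \cite{BFK} proved Gaussian concentration and a central limit theorem around the mean for a self-adjoint lattice model in all dimensions. Their results correspond to $m=0$. As in their work, our proof of Theorem \ref{thm:4} rests on the convergence of eigenfunctions.

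Square-root cancellation for a random potential near an energy shell appears in Bourgain \cite{Bo} and Cuenin--Merz \cite{CM}. Black--Drogin--Hern\'andez \cite{BDH} derive it from the noncommutative Khintchine inequality, and Lemma \ref{lem:S} follows that idea. Producing resonances from a lower bound on a wave trace at large times is a classical method; see Sj\"ostrand--Zworski \cite{SZ} and Guillop\'e--Zworski \cite{GZ}. The decoupling inequality that we combine with it is taken from Costello--Tao--Vu \cite{CTV}.

\subsection{Strategy of proof}
In \S\ref{sec:2} we show that resonances in a bounded set move by a linear functional of $W_N$, plus an error that is quadratic in $|W_N|_{H^{-1}}$. We also factor $R_0(\lambda)$ through an explicit Fourier multiplier $w$. In \S\ref{sec:3} we estimate $|W_N|_{H^{-1}}$ and the Schatten norms of $wW_Nw$. The theorems are proved in \S\ref{sec:4}.

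The main difficulty is Theorem \ref{thm:2}(ii). If there were no resonance, the Fourier transform of the logarithm of the determinant would be very small near the time $n\ell$. We resample $n$ blocks of sites placed near two opposite corners of $Q$. This isolates the waves that cross the diagonal $n$ times, and their contribution is too large.

\section{Deterministic tools}\label{sec:2}

\subsection{Reduction to a matrix}\label{sec:red}
Fix a cube $\Omega$ that contains the supports of $q_0$ and of all the $q_j$, with $Q$ in its interior. Fix $\rho\in C_0^\infty$ equal to $1$ near $\Omega$. Call $W\in C_0^\infty$ \emph{admissible} if it is supported in $\Omega$ and bounded by a fixed constant. We choose this constant so that $\sum v_jq_j$ is admissible whenever $|v_j|\le\|u_0\|_\infty$.

Let $\|W\|_*$ be the norm of multiplication by $W$ from $H^1$ to $H^{-1}$. For admissible $W$,
\begin{equation}\label{eq:small}
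\|W\|_*\to0\quad\text{as}\quad|W|_{H^{-1}}\to0 .
\end{equation}
Indeed, $W$ then tends to $0$ in the weak operator topology of $L^2$, and $\rho:H^1\to L^2$ is compact.

Put $G(\lambda)=\rho R_{q_0}(\lambda)\rho$ and $\GG=(1-\Delta)^{-1}$. Away from its poles, $G$ maps $H^{-1}$ to $H^1$, and
\[
(1-\Delta)G=\rho^2-[\Delta,\rho]R_{q_0}\rho+(1+\lambda^2-q_0)G .
\]
Hence $G-\GG\rho^2$ is compact from $H^{-1}$ to $H^1$. The polar part of $G$ at $\lambda_0$ has finite rank and a smooth symmetric kernel. So there is a column vector $F$ of linearly independent test functions such that
\[
G(\lambda)=H(\lambda)+F(x)^TM(\lambda)F(y),\qquad M(\lambda)=\sum_{k=1}^pM_k(\lambda-\lambda_0)^{-k}.
\]
Here $H$ is holomorphic near $\overline{\Dd(\lambda_0,r_0)}$, and $H-\GG\rho^2$ is again compact. We have $\rho f=U^TF$ and $M_p=UU^T$ for a constant matrix $U$.

\begin{lem}\label{lem:red}
There is $\delta>0$ such that, for admissible $W$ with $|W|_{H^{-1}}\le\delta$, the potential $q_0+W$ has exactly $\mu$ resonances in $\Dd(\lambda_0,r_0)$. They are the zeros, with multiplicity, of
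\begin{equation}\label{eq:char}
(\lambda-\lambda_0)^\mu\det\big(I+M(\lambda)T_W(\lambda)\big),
\end{equation}
where $T_W$ is a holomorphic matrix that satisfies, uniformly in the disk,
\begin{equation}\label{eq:T}
T_W(\lambda)=\int WFF^T-\int WF\,H(\lambda)(WF^T)+O\big(\|W\|_*|W|_{H^{-1}}^2\big).
\end{equation}
In particular $T_W=\int WFF^T+O(|W|^2_{H^{-1}})$.
\end{lem}

\begin{proof}
By \eqref{eq:small}, $I+WH$ is invertible on $H^{-1}$ by a Neumann series, and hence also on $L^2$. Define $T_W=\int F\,(I+WH)^{-1}(WF^T)$. The series gives \eqref{eq:T}, because $|WF|_{H^{-1}}\le C|W|_{H^{-1}}$. Next,
\[
I+(q_0+W)R_0\rho=(I+WG)(I+q_0R_0\rho),
\]
and $(I+WH)^{-1}(I+WG)$ is a finite rank perturbation of $I$ with determinant $\det(I+MT_W)$. Gohberg--Sigal multiplicities add under products \cite[Appendix C]{DZ}, which gives \eqref{eq:char}. For $\delta$ small, $|MT_W|\le1/2$ on the boundary circle. The determinant then has winding number $0$, so \eqref{eq:char} has $\mu$ zeros.
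\end{proof}

\begin{lem}\label{lem:loc}
Let $R$ be as in Theorem \ref{thm:1}. There are $c_1,t_0>0$ and finitely many test functions $\varphi_i$ with the following property. If $t\le t_0$ and $W$ is admissible with
\[
|W|_{H^{-1}}^2+\max_i\Big|\int W\varphi_i\Big|\le c_1t,
\]
then $q_0+W$ satisfies the conclusion of Theorem \ref{thm:1}(i).
\end{lem}

\begin{proof}
Take the disks $\Dd(\lambda_0,r_0)$ disjoint and inside $\Dd(0,R)$. On the rest of $\overline{\Dd(0,R)}$, $G$ is bounded and $I+WG$ is invertible by \eqref{eq:small}, so there is no resonance there. Let the $\varphi_i$ be the entries of all the matrices $FF^T$. Then $|T_W|\le Cc_1t$ in each disk. For $c_1$ small, this gives $|MT_W|\le1/2$ when $t^{1/p}\le|\lambda-\lambda_0|\le r_0$. So all $\mu$ zeros of \eqref{eq:char} lie in $\Dd(\lambda_0,t^{1/p})$.
\end{proof}

\begin{lem}\label{lem:lim}
Consider a sequence of potentials $W$ as in Lemma \ref{lem:red}, and positive numbers $\tau\to0$. Suppose that $\tau^{-1}T_W$ converges uniformly to a constant matrix $T$. Then the resonances $\lambda_k$ of $q_0+W$ in $\Dd(\lambda_0,r_0)$ satisfy
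\[
\prod_{k=1}^\mu\big(z-\tau^{-1/p}(\lambda_k-\lambda_0)\big)\to z^\mu\det(I+z^{-p}U^TTU).
\]
\end{lem}

\begin{proof}
Put $\lambda=\lambda_0+\tau^{1/p}z$. Then $\tau M(\lambda)\to z^{-p}UU^T$ locally uniformly on $\C\setminus0$. The holomorphic functions $z^\mu\det(I+MT_W)$ thus converge to the stated limit on $\C\setminus0$, and on $\C$ by the maximum principle. The limit is therefore a monic polynomial of degree $\mu$, and Hurwitz's theorem applies.
\end{proof}

\subsection{A factorization of the free resolvent}
Fix $\epsi\in(0,1]$, and let $\1$ be the indicator function of the $\epsi/2$-neighborhood of $Q$. For $k,b\ge1$ define $w>0$ by
\[
w(r)^2=\frac1{\lr{r-k}(r+k)}+\frac b{k\lr{r-k}^4},\qquad r\ge0 .
\]
We also write $w$ for the Fourier multiplier $w(|D|)$, where $D=-i\nabla$. Let $\|\cdot\|_p$ denote the Schatten norm. In statements about these norms, $p$ is unrelated to the order of a pole. Since $w^2\le2b/(k\lr{r-k})$, the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} gives
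\begin{equation}\label{eq:KSS}
\|w\|^2\le 2b/k,\qquad\|\1w\|_p\le C|w(|\xi|)|_{L^p}\le C(b/k)^{1/2}k^{(d-1)/p}\quad(p\ge2d+2),
\end{equation}
with $C$ independent of $p$.

\begin{lem}\label{lem:fac}
Let $s\ge0$ and $b=e^{(\ell+2\epsi)s}$. If $|\lambda|\ge1$, $\Im\lambda\ge-s$ and $\big||\Re\lambda|-k\big|\le1$, then
\[
\1R_0(\lambda)\1=\1wZ_\lambda w\1,\qquad\|Z_\lambda\|\le C,
\]
where $C$ depends only on $d$ and $\epsi$.
\end{lem}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,\ell+\epsi]$ and to $0$ on $[\ell+2\epsi,\infty)$. Put $\Phi(z)=\int_0^\infty e^{izt}\chi(t)dt$. Then $\1R_0(\lambda)\1=\1g(|D|)\1$, where
\[
g(r)=\frac{\Phi(\lambda+r)-\Phi(\lambda-r)}{2ir}\quad(d\ge3),\qquad g(r)=\frac{i\big(\Phi(\lambda+r)+\Phi(\lambda-r)\big)}{2\lambda}\quad(d=1).
\]
For $d\ge3$ this follows from $R_0(\lambda)=\int_0^\infty e^{i\lambda t}|D|^{-1}\sin(t|D|)\,dt$, the strong Huygens principle and analytic continuation. For $d=1$, multiply the kernel $\frac i{2\lambda}e^{i\lambda|x-y|}$ by $\chi(|x-y|)$. It remains to show that $|g|\le Cw^2$.

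For $\Im z\ge-s$ we have $|\Phi|+|\Phi'|\le Cb$. Integration by parts gives $\Phi=i/z+\Phi_1$, where $|\Phi_1|+|\Phi_1'|\le Cb\lr z^{-5}$ for $|z|\ge1$. If $|r-k|\le3$, the first bound yields $|g|\le Cb/k$.

If $|r-k|>3$, then $|\lambda\pm r|\ge c\lr{r-k}$. The term $i/z$ contributes $(r^2-\lambda^2)^{-1}$ to $g$, and this is $O(\lr{r-k}^{-1}(r+k)^{-1})$. The term $\Phi_1$ contributes $O(b\lr{r-k}^{-5}/k)$ if $d=1$, and $O(b\lr{r-k}^{-5}/\lr r)$ if $d\ge3$. In the last estimate we use the mean value theorem for $r\le1$. Since $k\le C\lr r\lr{r-k}$, the lemma follows.
\end{proof}

\section{Large $N$ estimates for the random potential}\label{sec:3}

\subsection{Probabilistic tools}
Let $\xi_j$ be independent centered real variables, bounded by a fixed constant. Besides Hoeffding's inequality we use three standard facts. First, for $\nu\ge2$,
\begin{equation}\label{eq:HW}
\Big\|\sum\alpha_j\xi_j\Big\|_{L^\nu}\le C_\nu|\alpha|_{\ell^2},\qquad\Big\|\sum\alpha_{jl}(\xi_j\xi_l-\Ee\xi_j\xi_l)\Big\|_{L^\nu}\le C_\nu|\alpha|_{\ell^2}.
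\end{equation}
The second bound follows from the Hanson--Wright inequality \cite{RV}. By Minkowski's inequality, both bounds can be iterated over independent families of variables.

Second, if $\mathcal A$ is a linear map into a Hilbert space, then \cite[Theorem 2.1]{RV} gives
\begin{equation}\label{eq:RV}
\Pp\big(|\mathcal Au|>\|\mathcal A\|_2+t\big)\le2\exp(-ct^2/\|\mathcal A\|^2).
\end{equation}

Third, for operators $A_j$ and $p,\nu\ge2$,
\begin{equation}\label{eq:NCK}
\Big(\Ee\Big\|\sum\xi_jA_j\Big\|_p^\nu\Big)^{1/\nu}\le C\sqrt{p\nu}\,\Big(\Big\|\big(\sum A_j^*A_j\big)^{1/2}\Big\|_p+\Big\|\big(\sum A_jA_j^*\big)^{1/2}\Big\|_p\Big).
\end{equation}
This is the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite[\S9.8]{Pi}, combined with symmetrization, contraction and Kahane's inequality \cite[Chapters 4 and 6]{LT}.

\subsection{Estimates in Sobolev norms}
The function $q_j$ is supported in a ball $B_j$ with center $j/N$ and radius $C/N$, and these balls have bounded overlap. Since the moments of $q$ of order less than $m$ vanish, $q$ is a sum of $m$-th derivatives of test functions. Taylor's formula gives, for smooth $\varphi$,
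\begin{equation}\label{eq:Taylor}
\int q_j\varphi=N^{-d-m}\big(\PP\varphi(j/N)+O(N^{-1})\big).
\end{equation}
By Hoeffding's inequality,
\begin{equation}\label{eq:lin}
\Big|\int W_N\varphi\Big|\le CN^{-m},\qquad\Pp\Big(\Big|\int W_N\varphi\Big|>t\Big)\le4\exp(-cN^{d+2m}t^2).
\end{equation}

\begin{lem}\label{lem:H}
Let $m_1=\min(m,1)$ and $\omega=\min(1,d/2+m)$. Then
\[
\Big|\sum v_jq_j\Big|_{H^{-1}}\le CN^{-d/2-m_1}|v|_{\ell^2},\qquad|q_j|_{H^{-1}}\le CN^{-d/2-\omega},
\]
\[
\Pp\big(|W_N|_{H^{-1}}>CN^{-\omega}+t\big)\le2\exp(-cN^{d+2m_1}t^2).
\]
In particular, if $m\ge1$, then $|W_N|_{H^{-1}}\le C/N$ with probability one.
\end{lem}

\begin{proof}
Bounded overlap gives $|\sum v_jq_j|_{L^2}\le CN^{-d/2}|v|_{\ell^2}$. If $m\ge1$, we write $q$ as a divergence and gain $N^{-1}$ in $H^{-1}$. Next,
\[
|q_j|^2_{H^{-1}}=(2\pi N)^{-d}\int\frac{|\hq(\xi)|^2}{1+N^2|\xi|^2}\,d\xi.
\]
The integral is $O(N^{-2})$ if $d+2m\ge3$, and $O(N^{-1})$ if $d=1$ and $m=0$. The tail bound is \eqref{eq:RV}.
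\end{proof}

\subsection{Estimates in Schatten norms}
Define
\[
\sigma=\begin{cases}bk^{-1}N^{-1/2}&\text{if }\kappa=1/2,\\ bN^{-3/2}+(b/k)^{1/2}N^{-1}&\text{if }\kappa=3/2.\end{cases}
\]

\begin{lem}\label{lem:S}
Let $W=\sum u_jq_j$, where the sum runs over any subset of the sites. For $N$ large, $1\le k\le N^2$, $b\ge1$, $p\ge2d+2$ and $\nu\ge2$,
\[
\big(\Ee\|wWw\|_p^\nu\big)^{1/\nu}\le C\sqrt{p\nu}\;k^{(d-1)/p}\,\sigma\ln N .
\]
\end{lem}

\begin{proof}
Put $A_j=wq_jw$. Using $\min(1,r/N)^2/(r+k)\le1/\max(r,N)$, we find
\[
\Theta:=\frac1N\int_0^\infty w(r)^2\min(1,r/N)^2dr\le C\big(bkN^{-3}+N^{-2}\ln N\big).
\]
Thus $(b/k)\Theta\le C\sigma^2\ln N$ when $\kappa=3/2$.

Suppose that $d\ge3$. If $g$ is supported in $B_j$, then
\[
\int_{|\xi|=r}|\hat g|^2dS\le C\min(N^{-d}r^{d-1},N^{-1})\,|g|_{L^2}^2\le CN^{-1}\min(1,r/N)^2|g|^2_{L^2}.
\]
The first term in the minimum comes from the bound on $|\hat g|_\infty$. For the second, cover the sphere by $2d$ graphs of bounded slope. On each graph, apply Cauchy--Schwarz in the vertical variable and Plancherel in the others.

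It follows that $\|\1_{B_j}w^2\1_{B_j}\|\le C\Theta$. Hence $A_j^*A_j$ and $A_jA_j^*$ are at most $C\Theta\,w|q_j|^2w$, and their sums over $j$ are at most $C\Theta\,w\1w$. Now \eqref{eq:NCK} and \eqref{eq:KSS} give the result.

Suppose that $d=1$. We bound $\|\cdot\|_p$ by $\|\cdot\|_2$ and use \eqref{eq:NCK} with exponent $2$. We have
\[
\sum\|A_j\|_2^2\le\frac CN\iint w(|\xi|)^2w(|\xi'|)^2\Big|\hq\Big(\frac{\xi-\xi'}N\Big)\Big|^2d\xi\,d\xi',\qquad\int w^2\le\frac{Cb\ln N}k .
\]
If $m=0$, the sum is at most $CN^{-1}(\int w^2)^2$. If $m\ge1$, then $|\hq((\xi-\xi')/N)|$ is at most $C\min(1,|\xi|/N)+C\min(1,|\xi'|/N)$, so the sum is at most $C\Theta\int w^2$. In both cases it is $O(\sigma^2\ln^2N)$.
\end{proof}

\section{Proofs of the theorems}\label{sec:4}

\subsection{Localization}\label{sec:loc}

\begin{proof}[Proof of Theorem \ref{thm:1}(i)]
We check the hypothesis of Lemma \ref{lem:loc}. The linear terms are controlled by \eqref{eq:lin}. If $m\ge1$, then $|W_N|^2_{H^{-1}}\le CN^{-2}$ with probability one. Together with the first bound in \eqref{eq:lin}, this also proves the last assertion of (i).

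If $m=0$ and $t\ge CN^{-2\omega}$, Lemma \ref{lem:H} gives $\Pp(|W_N|^2_{H^{-1}}>c_1t/2)\le2e^{-cN^dt}$, which suffices. The only remaining case is $d=1$, $m=0$, $t\le C/N$. There the claimed probability bound is trivial.
\end{proof}

We next check that every resonance is nondegenerate when $m=0$. In that case
\[
\Tr\Big(\int_Qv\,\PP(ff^T)\Big)^2=\hq(0)^2\iint_{Q\times Q}v(x)v(y)\big(f(x)^Tf(y)\big)^2dx\,dy .
\]
If this vanished for all real $v$, polarization would give $f(x)^Tf(y)=0$ on $Q\times Q$. This is impossible, because the entries of $f$ remain linearly independent on $Q$ by unique continuation.

\begin{proof}[Proof of Theorem \ref{thm:1}(ii)]
Let $v$ be as in the definition of nondegeneracy, and put $T=\int_Qv\,\PP(FF^T)$. Then $U^TTU$ has a nonzero eigenvalue. By Lemma \ref{lem:lim} and an argument by contradiction, there is $c_2>0$ with the following property. If $\tau$, $|W|_{H^{-1}}$ and $\sup|\tau^{-1}T_W-T|$ are at most $c_2$, then some resonance of $q_0+W$ in $\Dd(\lambda_0,r_0)$ satisfies $|\lambda-\lambda_0|^p\ge c_2\tau$.

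Let $C_1N^{-\beta}\le\tau\le\theta_0N^{-m}$, with $C_1$ large and $\theta_0$ small. This range is nonempty for large $N$, since $m\le1$ implies $\beta>m$. Put $\theta=N^m\tau$. Let $\tilde\Pp$ be the product measure whose density with respect to $\Pp$ is proportional to $\exp(\theta\sum v(j/N)u_j)$. Its relative entropy is at most $CN^d\theta^2$, and $\tilde\Ee u_j=\theta v(j/N)+O(\theta^2)$. By \eqref{eq:Taylor} and Lemma \ref{lem:H},
\[
\tilde\Ee\Big|\tau^{-1}\int W_NFF^T-T\Big|\le C(\theta_0+N^{-1}+C_1^{-1}),\qquad
\tilde\Ee|W_N|^2_{H^{-1}}\le C(\tau^2+N^{-2\omega})\le C\tau(\theta_0+C_1^{-1}).
\]
So the event $\EE$ that some resonance in $\Dd(\lambda_0,r_0)$ has $|\lambda-\lambda_0|^p\ge c_2\tau$ satisfies $\tilde\Pp(\EE)\ge1/2$. The entropy inequality $\tilde\Pp(\EE)\ln(1/\Pp(\EE))\le CN^d\theta^2+\ln2$ now yields
\[
\Pp(\EE)\ge\tfrac14\exp(-CN^{d+2m}\tau^2).
\]
Take $\tau=\max(t/c_2,C_1N^{-\beta})$. Since $t\ge N^{-2}$, we have $N^{d+2m}\tau^2\le C(1+N^{d+2m}t^2)$.
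\end{proof}

\subsection{The rate of escape}
Here $q_0=0$, $N$ is large and $K(\lambda)=W_NR_0(\lambda)\1$. A number $\lambda\ne0$ is a resonance exactly when $-1$ is an eigenvalue of $K(\lambda)$. The almost sure limit in Theorem \ref{thm:2} follows from (i), (ii) and the Borel--Cantelli lemma.

\begin{proof}[Proof of Theorem \ref{thm:2}(i)]
We may assume $A>0$. Choose $\epsi$ with $A(\ell+2\epsi)<\kappa$, and use Lemma \ref{lem:fac} with $s=A\ln N$. Then $b\le N^{3/2}$, and there is $c>0$ such that $\sigma\le2N^{-2c}$ for all $k\ge1$. If $|\Re\lambda|\ge N^2$, then $\|K(\lambda)\|\le CbN^{-2}<1$.

Otherwise, choose an integer $k\in[1,N^2]$ within distance $1$ of $|\Re\lambda|$. The nonzero eigenvalues of $K(\lambda)$ are those of $Z_\lambda wW_Nw$. Apply Lemma \ref{lem:S} with $p=\ln N$ and $\nu=N^{2c}$. By Markov's inequality, $\|wW_Nw\|\le CN^{-c}(\ln N)^{3/2}$ outside an event of probability $e^{-\nu}$. A union bound over $k$ completes the proof.
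\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(ii)]
Take $\epsi=1$ in Lemma \ref{lem:fac}. Let $\Lambda=N$ if $\kappa=3/2$. If $\kappa=1/2$, let $\Lambda=N^\theta$ with $\theta\in(0,1)$ small. In both cases
\[
\eta:=N^{-d/2}\Lambda^{(d-3)/2}=N^{-\kappa'}\le\Lambda^{-1},\qquad\text{with }\kappa'<A\ell .
\]
Let $\EE$ be the event that there is no resonance in $\{\Lambda/4\le\Re\lambda\le4\Lambda,\ \Im\lambda\ge-A\ln N\}$. We must show that $\Pp(\EE)=O(N^{-\infty})$.

\smallskip\noindent\textbf{Step 1. A small trace on $\EE$.}
Fix $h\ge1$ such that $\|K(\lambda)\|\le1/2$ for $\Im\lambda\ge h$ and all realizations. In this half-plane,
\begin{equation}\label{eq:logdet}
\LL(\lambda):=\log{\det}_{d+1}(I+K(\lambda))=\sum_{l\ge d+1}\frac{(-1)^{l+1}}l\Tr K(\lambda)^l .
\end{equation}
By Lemma \ref{lem:fac} and \eqref{eq:KSS}, $\|K(\lambda)\|_{d+1}\le C\|\1w\|_{2d+2}^2\le Cb$. In particular $\LL$ is bounded on $\Im\lambda=h$.

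On $\EE$, the function $\LL$ extends holomorphically to the resonance-free region. There $\Re\LL\le C\|K\|_{d+1}^{d+1}\le CN^{A(\ell+2)(d+1)}$, by \cite[Theorem 9.2]{Si}. Apply the Borel--Carath\'eodory inequality in disks of radius $h+A\ln N$ centered on the segment $\Sigma=[\Lambda/2,3\Lambda]+ih$. This gives
\[
|\LL(\lambda)|\le N^{C_0}\quad\text{for }\Lambda/2\le\Re\lambda\le3\Lambda,\quad1-A\ln N\le\Im\lambda\le h,
\]
where $C_0$ depends only on $A$ and $d$.

Since $A\ell>\kappa'$, we can fix an even integer $n\ge3d+3$ with $C_0-A(n\ell-1)\le-\kappa'(n+1)$. For $\phi\in C_0^\infty((n\ell-1,n\ell+1))$ and $\tau\in[1,2]$, define for every realization
\[
X(\tau)=\int_\Sigma\LL(\lambda)\hat\phi(\lambda-\tau\Lambda)\,d\lambda .
\]
For $\Im z\le h$ and any $L_0$, we have $|\hat\phi(z)|\le C\lr z^{-L_0}e^{(n\ell-1)\Im z}$. On $\EE$ we move the contour down to $\Im\lambda=1-A\ln N$. The vertical sides contribute $O(N^{-\infty})$, so
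\begin{equation}\label{eq:upper}
\sup_\tau|X(\tau)|\le C\eta^{n+1}\quad\text{on }\EE .
\end{equation}

\smallskip\noindent\textbf{Step 2. Choice of a closed path.}
For $x=(x_1,\dots,x_n)\in(\R^d)^n$, let $L(x)=\sum_a|x_a-x_{a+1}|$, with indices modulo $n$. For each of the $(n-1)!$ cyclic orders $\pi$, let $L_\pi(x)$ be the length of the polygon that visits the points in the order $\pi$. If $d\ge3$, call $\pi$ \emph{principal} when it is the standard order or its reverse. If $d=1$, call it principal when it alternates between even and odd indices.

Choose distinct points $x_a$ in the interior of $Q$, with $x_a$ close to the corner $(-1)^a(1,\dots,1)$. Then $L(x)>n\ell-1/2$, each $\nabla_aL(x)$ is nonzero, and $L_\pi=L$ near $x$ for principal $\pi$. We can also arrange that, for some $\tau_0\in(1,2)$,
\begin{equation}\label{eq:generic}
L_\pi(x)\ne L(x)\ \text{ for nonprincipal }\pi,\qquad\hq(-\tau_0\nabla_aL(x))\ne0\ \text{ for all }a .
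\end{equation}
For $d=1$, nonprincipal polygons are shorter, $\nabla_aL=\pm2$, and the zeros of $\hq$ are isolated. For $d\ge3$, the functions in \eqref{eq:generic} are real analytic in $(x,\tau_0)$, and the set of tuples of distinct points is connected. None of them vanishes identically. Indeed, $L_\pi-L$ is singular across $x_a=x_{a'}$ when the edge $\{a,a'\}$ belongs to only one of the two polygons, and $\tau\nabla_aL$ takes every value in $\R^d$. So a generic choice works.

Take small disjoint closed cubes $Q_a\subset Q$ around the $x_a$ and a small interval $\mathcal I$ around $\tau_0$. We choose them so that the second condition in \eqref{eq:generic} holds on $\prod Q_a\times\mathcal I$, and so that for each $a$ one component of $\nabla_aL$ does not vanish on $\prod Q_a$. If the cubes are small enough, we can choose $\phi$ equal to $1$ on $L(\prod Q_a)$ and to $0$ on $L_\pi(\prod Q_a)$ for nonprincipal $\pi$.

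Let $J_a$ be the set of sites with $j/N\in Q_a$, and let $J_0$ be the set of remaining sites. Write $|\cdot|_{\mathcal I}$ for the norm of $L^2(\mathcal I)$. Constants may now depend on all these choices.

\smallskip\noindent\textbf{Step 3. Decoupling.}
Let $u'$ be an independent copy of $u$. For $S\subset\{1,\dots,n\}$, let $u^S$ be obtained from $u$ by using $u'$ on the blocks $J_a$, $a\in S$. Applying the Cauchy--Schwarz inequality once for each block, as in \cite{CTV}, gives
\begin{equation}\label{eq:dec}
\Pp(\EE)^{2^n}\le\Pp\big(u^S\in\EE\text{ for all }S\big).
\end{equation}
Let $Y=\sum_S(-1)^{|S|}X[u^S]$. By \eqref{eq:upper}, $|Y|_{\mathcal I}\le C\eta^{n+1}$ on the event on the right of \eqref{eq:dec}. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
|Y|_{\mathcal I}\ge c\eta^n\quad\text{with probability }1-O(N^{-\infty}).
\end{equation}

Put $W_a=\sum_{j\in J_a}u^S_jq_j$. Expand $\Tr K^l$ in \eqref{eq:logdet} into the traces $\Tr(W_{a_1}R_0\cdots W_{a_l}R_0\1)$, indexed by words $(a_1,\dots,a_l)$ in the letters $0,\dots,n$. A word that omits one of the letters $1,\dots,n$ cancels in the sum over $S$. Hence $Y=-Y_0+Y_1$, where $Y_1$ collects the terms with $l>n$ and
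\[
Y_0(\tau)=\sum_{\mathbf j\in J_1\times\dots\times J_n}c_{\mathbf j}(\tau)\,\xi_{j_1}\cdots\xi_{j_n},\qquad\xi=u-u',
\]
\[
c_{\mathbf j}(\tau)=\sum_\pi\int_\Sigma\Tr\big(q_{j_{\pi(1)}}R_0\cdots q_{j_{\pi(n)}}R_0\1\big)\hat\phi(\lambda-\tau\Lambda)\,d\lambda .
\]
For $\lambda\in\Sigma$ and $x,y$ in small neighborhoods of two different cubes $Q_a$, the explicit formula for the free resolvent gives, with $c_d\neq0$,
\begin{equation}\label{eq:ker}
R_0(\lambda)(x,y)=c_d\,\lambda^{\frac{d-3}2}|x-y|^{-\frac{d-1}2}e^{i\lambda|x-y|}\big(1+O(\Lambda^{-1})\big).
\end{equation}

\smallskip\noindent\textbf{Step 4. The remainder $Y_1$.}
We claim that for every $\nu\ge2$,
\begin{equation}\label{eq:Y1}
\big(\Ee|Y_1|_{\mathcal I}^\nu\big)^{1/\nu}\le C_\nu\,\eta^{n+1}(\ln N)^{C}.
\end{equation}
By Minkowski's inequality, it suffices to bound the traces in $L^\nu(\Pp)$, uniformly for $\lambda\in\Sigma$. We use Lemmas \ref{lem:fac} and \ref{lem:S} with $b=1$ and $k=\Re\lambda$, so that $\sigma\le C\eta$. There are three ranges of $l$.

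First, $\|K\|\le C/\Lambda$ and $\|K\|_{d+1}\le C$ on $\Sigma$. So for a large fixed $l_0$, the terms of \eqref{eq:logdet} with $l\ge l_0$ sum to $O(\eta^{n+1})$.

Second, let $n+d\le l<l_0$. By H\"older's inequality, the trace of a word is at most $C\prod_i\|wW_{a_i}w\|_l$. Its $L^\nu$ norm is at most $C_\nu\Lambda^{d-1}(\eta\ln N)^l$, and $\Lambda^{d-1}\eta^l\le\eta^{n+1}$.

Third, let $n<l<n+d$, and consider a word that contains all of $1,\dots,n$. At least $2n-l>l/2$ of these letters occur exactly once. So two such letters $a,a'$ are cyclically adjacent, and the trace equals
\[
\sum_{j\in J_a,\,j'\in J_{a'}}u^S_ju^S_{j'}\Tr(q_jR_0q_{j'}E),\qquad E=\1R_0W_{a_3}\cdots W_{a_l}R_0\1,
\]
after a cyclic relabeling. The operator $E$ is independent of the blocks $a$ and $a'$. By \eqref{eq:ker}, $\|q_jR_0q_{j'}\|_2\le CN^{-d}\Lambda^{(d-3)/2}$. By bounded overlap, $\sum\|\1_{B_{j'}}E\1_{B_j}\|_2^2\le C\|E\|_2^2$. Conditionally on $E$, \eqref{eq:HW} thus bounds the $L^\nu$ norm of the trace by $C_\nu N^{-d}\Lambda^{(d-3)/2}\|E\|_2$. Moreover,
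\[
\|E\|_2\le C\|w\|^2\prod_{i=3}^l\|wW_{a_i}w\|_{2(l-2)},
\]
and the right side has $L^\nu$ norm at most $C_\nu\Lambda^{-1}\Lambda^{(d-1)/2}(\eta\ln N)^{l-2}$. As $N^{-d}\Lambda^{d-3}=\eta^2$, the trace is $O(\eta^l(\ln N)^l)$ in $L^\nu$. This proves \eqref{eq:Y1}.

\smallskip\noindent\textbf{Step 5. The main term $Y_0$.}
Write each trace in $c_{\mathbf j}$ as an integral of the kernels \eqref{eq:ker}, at the points $(j_a+y_a)/N$. With $x=\mathbf j/N$ and $\lambda=\tau\Lambda+z\in\Sigma$, the phase is
\[
\lambda L_\pi(x+y/N)=\lambda L_\pi(x)+\tau\Lambda N^{-1}\nabla L_\pi(x)\cdot y+O(\lr z/\Lambda).
\]
Similarly $\lambda^{n(d-3)/2}=(\tau\Lambda)^{n(d-3)/2}(1+O(\lr z/\Lambda))$. The function $\hat\phi$ decays rapidly, and $\int_{\Im z=h}e^{izt}\hat\phi(z)dz=2\pi\phi(t)$. So only principal orders contribute to leading order, and they all contribute the same amount. We obtain, with $C_n\ne0$,
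\[
c_{\mathbf j}(\tau)=\eta^nN^{-dn/2}\Big(e^{i\tau\Lambda L(x)}\alpha_{\mathbf j}(\tau)+O(\Lambda^{-1})\Big),
\]
\[
\alpha_{\mathbf j}(\tau)=C_n\tau^{\frac{n(d-3)}2}\prod_a|x_a-x_{a+1}|^{-\frac{d-1}2}\,\hq\big(-\tau\Lambda N^{-1}\nabla_aL(x)\big).
\]
The $\alpha_{\mathbf j}$ are uniformly bounded in $C^1(\mathcal I)$ and uniformly bounded away from $0$. The lower bound follows from \eqref{eq:generic} if $\Lambda=N$, and from $\hq(0)\ne0$ if $\Lambda=N^\theta$.

Let $g_{\mathbf j\mathbf j'}=\int_{\mathcal I}c_{\mathbf j}\overline{c_{\mathbf j'}}\,d\tau$. Then
\begin{equation}\label{eq:mean}
\Ee|Y_0|_{\mathcal I}^2=2^n\sum g_{\mathbf j\mathbf j}\ge c\eta^{2n},\qquad
|g_{\mathbf j\mathbf j'}|\le\frac{C\eta^{2n}N^{-dn}}{\lr{\Lambda(L(\mathbf j/N)-L(\mathbf j'/N))}},
\end{equation}
where the second bound comes from one integration by parts in $\tau$.

Write $\xi_j\xi_{j'}=2\delta_{jj'}+\zeta_{jj'}$ and expand:
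\[
|Y_0|_{\mathcal I}^2-\Ee|Y_0|_{\mathcal I}^2=\sum_{S\ne\emptyset}2^{n-|S|}\sum_{\mathbf j_S,\mathbf j'_S}g^S_{\mathbf j_S\mathbf j'_S}\prod_{a\in S}\zeta_{j_aj'_a}.
\]
Here $g^S$ is the sum of $g_{\mathbf j\mathbf j'}$ over the indices $j_a=j'_a$ with $a\notin S$. By Cauchy--Schwarz, $|g^S|_{\ell^2}^2\le CN^{d(n-|S|)}\sum|g_{\mathbf j\mathbf j'}|^2$, where the last sum has $O(N^{d(n+|S|)})$ terms.

Pick $a\in S$, and sum first over a coordinate of $j_a$ in which the derivative of $L$ does not vanish. Consecutive values of $L(\mathbf j/N)$ then differ by at least $c/N$, in a fixed direction. So the inverse square of the denominator in \eqref{eq:mean} sums to $O(N/\Lambda)$ rather than $O(N)$. This gives $|g^S|^2_{\ell^2}\le C\eta^{4n}/\Lambda$. Iterating \eqref{eq:HW} over the blocks in $S$, we obtain for every $\nu$
\[
\big\||Y_0|_{\mathcal I}^2-\Ee|Y_0|_{\mathcal I}^2\big\|_{L^\nu}\le C_\nu\,\eta^{2n}\Lambda^{-1/2}.
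\]
Now apply Markov's inequality to this bound and to \eqref{eq:Y1}. With probability $1-O(N^{-\infty})$, we get $|Y_0|_{\mathcal I}\ge c\eta^n$ and $|Y_1|_{\mathcal I}\le\eta^{n+1/2}$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Limit laws}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Lemma \ref{lem:lim} and the identity $U^TFF^TU=ff^T$ near $Q$, it suffices to find the limit of $N^\beta T_{W_N}$.

Suppose that $d/2+m<2$. Then $2\omega>\beta$, so $N^\beta|W_N|^2_{H^{-1}}\to0$ in probability. By \eqref{eq:Taylor} and Lindeberg's theorem, $N^\beta\int W_NFF^T$ converges in law to $\int_Q\PP(FF^T)dB$. Skorokhod's representation theorem allows us to apply Lemma \ref{lem:lim}.

Suppose that $d/2+m>2$, so that $\omega=1$ and $d/2+m_1\ge3/2$. We use \eqref{eq:lin}, Lemma \ref{lem:H} and the Borel--Cantelli lemma. Almost surely, $|W_N|_{H^{-1}}=O(N^{-1})$, and $\int W_N\varphi=o(N^{-2})$ for all $\varphi$ in any fixed countable set of test functions. Hence $NW_NF\to0$ weakly in $H^{-1}$. Since $H-\GG\rho^2$ is compact and continuous in $\lambda$, \eqref{eq:T} and \eqref{eq:small} give
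\[
T_{W_N}(\lambda)=-\int W_NF\,\GG(W_NF^T)+o(N^{-2})
\]
uniformly in $\lambda$.

Each entry of the main term is a quadratic form in $u$. Its matrix is a product of two maps that have norm $O(N^{-3/2})$ and Hilbert--Schmidt norm $O(N^{-1})$, by Lemma \ref{lem:H}. So its Hilbert--Schmidt norm is $O(N^{-5/2})$. By \eqref{eq:HW}, the form almost surely differs from its mean by $o(N^{-2})$.

The mean is $-\sum_j\int q_jF\,\GG(q_jF^T)$. The trace theorem on hyperplanes gives $|\varphi|_{L^2(B_j)}\le CN^{-1/2}|\varphi|_{H^1}$. By duality, $|q_j(F-F(j/N))|_{H^{-1}}\le CN^{-d/2-3/2}$. We may therefore replace $F$ by $F(j/N)$, with total error $O(N^{-5/2})$. Finally,
\begin{equation}\label{eq:aN}
\int q_j\GG q_l=N^{-d-2}a^N_{j-l},\qquad a^N_j=\frac1{(2\pi)^d}\int e^{ij\xi}\frac{\hq(\xi)\hq(-\xi)}{N^{-2}+|\xi|^2}\,d\xi ,
\end{equation}
and $a_0^N\to a_0$. A Riemann sum now gives $N^2T_{W_N}\to-a_0\int_QFF^T$.
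\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $W$ be admissible, with $|W|_{H^{-1}}\le e$ and $e$ small. Let $\lambda(W)$ be the resonance of $q_0+W$ near $\lambda_0$, and let $f_W\otimes f_W$ be the residue of the resolvent there. Lemma \ref{lem:red} gives $\lambda(W)-\lambda_0=O(e)$. Applied with $q_0+W$ in place of $q_0$, it also gives
\[
\partial_s\lambda(W+sq_j)|_{s=0}=-\int q_jf_W^2 .
\]

Fix a test function $\varphi$ with $\int\rho f\varphi=1$. On $\partial\Dd(\lambda_0,r_0)$, the resolvent identity shows that $\rho R_{q_0+W}\rho\varphi-G\varphi=O(e)$ in $L^2$. Taking residues, we get $\rho f_W\int\rho f_W\varphi=\rho f+O(e)$. Pairing this with $\varphi$ shows that $\rho f_W=\rho f+O(e)$ in $L^2$, for a suitable choice of sign.

By elliptic regularity, $f_W$, $\GG W$ and $\GG(f^2W)$ are bounded in $C^{1,1/2}$ near $\Omega$. By interpolation there is $c>0$ such that
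\begin{equation}\label{eq:C1}
f_W-f,\quad\GG W,\quad\GG(f^2W)\quad\text{are }O(e^c)\text{ in }C^1(\Omega).
\end{equation}
Set $\Psi(W)=\lambda(W)+\int Wf^2-\1_{m\ge2}\int f^2W\GG W$. Its derivative in the direction $q_j$ is $\int q_j\psi$, where
\[
\psi=f^2-f_W^2-\1_{m\ge2}\big(f^2\GG W+\GG(f^2W)\big).
\]
We claim that for $e=2N^{-1/8}$, uniformly in $j$ and $W$,
\begin{equation}\label{eq:infl}
\int q_j\psi=o\big(N^{-d-\min(m,2)}\big).
\end{equation}
For $m\le1$ this follows from \eqref{eq:C1}. Let $m\ge2$. The equations for $f_W$ and $f$ give $\Delta(f_W^2-f^2)=2Wf^2+O(e^c)$ in $L^\infty(\Omega)$. Both $\Delta(f^2\GG W)$ and $\Delta\GG(f^2W)$ equal $-Wf^2+O(e^c)$. Hence $\psi$ and $\Delta\psi$ are $O(e^c)$ in $L^\infty(\Omega)$. By the Calder\'on--Zygmund estimates, $\psi=O(e^c)$ in $W^{2,r}$ near $Q$ for every $r<\infty$. Two integrations by parts give $|\int q_j\psi|\le C_rN^{-d-2+d/r}e^c$, and a large $r$ proves \eqref{eq:infl}.

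By Lemma \ref{lem:H}, $|W_N|_{H^{-1}}\le N^{-1/8}$ with probability $1-O(N^{-\infty})$. Changing one $u_j$ changes this norm by $O(N^{-1/2})$. The Efron--Stein inequality and \eqref{eq:infl} therefore show that
\[
\lambda_{N,1}+\int W_Nf^2-\1_{m\ge2}\int f^2W_N\GG W_N
\]
has variance $o(N^{-d-2\min(m,2)})$. For $m\le1$, the theorem follows from \eqref{eq:Taylor} and Lindeberg's theorem.

Let $m\ge2$, and put $g_j=(f^2-f^2(j/N))q_j$. Two integrations by parts give
\[
\sum_l\Big|\int q_l\GG g_j\Big|^2\le CN^{-d-4}|\GG g_j|_{H^2}^2\le CN^{-2d-6}.
\]
By \eqref{eq:HW} and \eqref{eq:aN}, up to an error of variance $O(N^{-d-6})$,
\[
\int f^2W_N\GG W_N=N^{-d-2}\sum_{j,l}f^2(j/N)\,a^N_{j-l}\,u_ju_l .
\]
The symbols in \eqref{eq:aN} converge pointwise and are bounded by $C\lr\xi^{-d-1}$. Their periodizations thus converge in $L^2$, so $a^N\to a$ in $\ell^2(\Z^d)$. By \eqref{eq:HW}, we can replace $a^N$ by a finite truncation of $a$, at an arbitrarily small cost in normalized variance. The central limit theorem for finitely dependent arrays then applies jointly to the linear and the quadratic term. It gives the stated limit, since $a_{-j}=a_j$.
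\end{proof}

\end{document}
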